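\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Remark,sibling=theorem,style=remark]{remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Su}{\mathcal{S}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\rch}{rch}
\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rloc}{\rch_{\mathrm{loc}}}
\newcommand{\rglob}{\rch_{\mathrm{glob}}}

\title{Manifolds of positive reach: a short proof of differentiability and of the optimal tangent variation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
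\maketitle

\begin{abstract}
We give short proofs of three theorems of Lieutier and Wintraecken, with the same constants.

The first says that a topological manifold of positive reach in $\R^d$ is, around each of its points, a locally $C^{1,1}$ graph over a tangent ball whose radius is the reach. We obtain the linearity of the tangent cones from a single application of Brouwer's fixed point theorem.

The second says that the best Lipschitz constant of the tangent spaces is the inverse of the local reach. We derive the sharp angle bound from a differential inequality in one variable and Thales' theorem, before any smooth chart is available. Differentiability is then a consequence of this bound.

The third says that the reach of a compact set is the minimum of its local and global reach. Its proof here needs no geodesics.
\end{abstract}

\section{Introduction}

The medial axis $\ax(\Su)$ of a closed set $\Su\subset\R^d$ consists of the points that have more than one nearest point in $\Su$. Following Federer \cite{Federer}, the distance between $\Su$ and $\ax(\Su)$ is called the reach, $\rch(\Su)$. Lieutier and Wintraecken \cite{LW} determined, with optimal constants, how regular a topological manifold of positive reach must be. In this paper we give a simpler proof of their result.

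\paragraph*{Previous work}

\subparagraph{Differentiability}
The connection between positive reach and the class $C^{1,1}$ of maps with Lipschitz derivative goes back to \cite[Remark 4.20]{Federer}. Lytchak \cite{Lyt04,Lyt05} used the theory of CAT($\kappa$) spaces to show that topological manifolds of positive reach are $C^{1,1}$. Scholtes \cite{Scholtes} treated hypersurfaces. Rataj and Zaj\'{\i}\v{c}ek \cite{RZ17} passed from Lipschitz graphs to $C^{1,1}$ graphs by a converse Taylor theorem. Leobacher and Steinicke \cite{LS} gave a self-contained proof for locally flat submanifolds, which uses the Borsuk--Ulam theorem and, to prolong normal segments, Brouwer's theorem. These results do not provide the optimal constants.

\subparagraph{Tangent variation}
Boissonnat, Lieutier and Wintraecken \cite{BLW} found the sharp bound on the angle between tangent spaces of a $C^2$ manifold, and a weaker bound without the $C^2$ assumption. Lipschitz estimates for tangent cones of general sets of positive reach are given in \cite{Lyt24,RZ25}. The sharp bound for all manifolds of positive reach is due to \cite{LW}.

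\subparagraph{Attaining the reach}
Aamari et al.\ \cite{Aamari} showed that the reach of a compact smooth manifold is determined by its curvature or by a bottleneck. The version for compact sets is again from \cite{LW}.

\paragraph*{Motivation and related work}

The proof in \cite{LW} gains regularity in stages. The homology of convex cones shows that the tangent cones are linear. Semi-continuity of normal cones and invariance of domain give $C^1$ charts. Semiconvexity estimates in these charts, combined with a theorem on semiconcave functions, give $C^{1,1}$ charts. Finally the estimates on derivatives are converted into angles.

We prove the angle bound first, which removes most of this work. There are two steps.
\begin{itemize}
\item Translate the manifold by $-v$, where $v$ is a short normal vector at $p$, and project it back onto itself. By Brouwer's theorem some point lands on $p$. That point can only be $p$, so $-v$ is normal too (Lemma~\ref{lem:linear}).
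\item Federer's inequality says that the manifold stays close to its tangent spaces. Since normals can be reversed, the tangent spaces also stay close to the manifold, with the same constant (Lemma~\ref{lem:converse}). Adding the two inequalities gives the sharp bound on the angle (Lemma~\ref{lem:thales}).
\end{itemize}
For Theorems~\ref{thm:graph} and~\ref{thm:variation}, the only results on the reach that we quote are Federer's basic facts in Lemma~\ref{lem:federer}, which \cite{LW} uses as well. From algebraic topology we need Brouwer's theorem and, only to identify the dimension of the tangent spaces at the end, invariance of dimension.

\subparagraph{Origin of the ingredients}
It is classical that a map of a manifold close to the identity cannot omit a given point. A degree argument of a similar kind is applied to tangent cones in the preprint \cite{Remarks}. Estimates like Lemma~\ref{lem:converse} are familiar for smooth manifolds, see \cite{BLW}. Lytchak \cite[Section 3]{Lyt24} compares two tangent cones by applying Federer's inequality at a third point, which he takes on a geodesic. Our choice of two points on a Thales sphere is borrowed from the theory of $C^{1,1}$ functions, compare \cite{LeGruyer}. The counting of sheets that ends the proof of Theorem~\ref{thm:graph} follows \cite{LW}. Lemma~\ref{lem:localreach} adapts the proof of Federer's criterion \cite[4.17, 4.18]{Federer}; another local version is \cite[Theorem 3.1]{LT}. Section~\ref{sec:global} combines a well-known midpoint estimate (see \cite{Vial,BLW}) with the idea, from \cite{Aamari}, of finding a circular arc in the set.

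\subparagraph{Contribution}
The three theorems below are those of \cite{LW}, and our contribution is their proof. The first two together form the main result.

Throughout, $\M$ is a closed subset of $\R^d$ that has positive reach and is, in the induced topology, an $n$-manifold without boundary. It need not be compact or connected, and we do not assume local flatness. Boundaries are discussed in Remark~\ref{rem:boundary}. We write $B(p,\rho)$ and $B^\circ(p,\rho)$ for closed and open balls, $T_p$ and $N_p$ for the tangent and normal cones of $\M$ at $p$, and, once these are known to be linear, $P_p$ and $Q_p$ for the orthogonal projections onto them.

\begin{restatable}{theorem}{ThmGraph}\label{thm:graph}
For every $p\in\M$, the cone $T_p$ is an $n$-dimensional linear space with orthogonal complement $N_p$, and
\[
W=\bigl\{q\in\M : |q-p|<\sqrt2\,\rch(\M),\ |P_p(q-p)|<\rch(\M)\bigr\}
\]
is the graph $\{p+x+\phi(x)\}$ of a locally $C^{1,1}$ map $\phi\colon T_p\cap B^\circ(0,\rch(\M))\to N_p$.
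\end{restatable}

\begin{definition}[Local and global reach \cite{LW}]\label{def:reach}
For a closed set $\Su$ and $p\in\Su$, put
\[
\rloc(p,\Su)=\lim_{\rho\downarrow0}\rch\bigl(\Su\cap B(p,\rho)\bigr),
\qquad
\rloc(\Su)=\inf_{p\in\Su}\rloc(p,\Su).
\]
A bottleneck is a pair of distinct points $a,b\in\Su$ such that the open ball with diameter $[a,b]$ misses $\Su$. The global reach $\rglob(\Su)$ is the infimum of $|a-b|/2$ over all bottlenecks.
\end{definition}

The limit exists when $\rch(\Su)>0$, see Lemma~\ref{lem:localreach} and Section~\ref{sec:global}. Otherwise we read it as a lower limit. Below, $\angle$ is the largest angle between two subspaces, and $d_\M(p,q)\in[0,\infty]$ is the infimum of the lengths of paths from $p$ to $q$ in $\M$. We use the convention $1/\infty=0$.

\begin{restatable}{theorem}{ThmVariation}\label{thm:variation}
The maps $p\mapsto T_p$ and $p\mapsto N_p$ are Lipschitz on $\M$, and
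\[
\sup_{p\ne q\in\M}\frac{\angle(T_p,T_q)}{d_\M(p,q)}=\frac1{\rloc(\M)}.
\]
\end{restatable}

\begin{restatable}{theorem}{ThmGlobal}\label{thm:global}
Every nonempty compact set $\Su\subset\R^d$ satisfies
\[
\rch(\Su)=\min\bigl(\rglob(\Su),\rloc(\Su)\bigr).
\]
\end{restatable}

\section{Preliminaries}

In this section we collect the facts that we use without proof.

\subsection{Sets of positive reach}

Let $\Su$ be closed and $p\in\Su$. The tangent cone $\Tan(p,\Su)$ consists of $0$ and the positive multiples of limits of $(q_i-p)/|q_i-p|$, where $q_i\to p$ in $\Su\setminus\{p\}$. The dual of a cone $C$ is $\{v:\langle v,u\rangle\le0\text{ for all }u\in C\}$. The normal cone $\Nor(p,\Su)$ is the dual of $\Tan(p,\Su)$, so it is a convex cone. We write $h(x)$ for the distance from $x$ to the set under consideration, and $\pi(x)$ for the nearest point when it is unique.

\begin{lemma}[{Federer \cite[Theorems 4.8 and 4.18]{Federer}}]\label{lem:federer}
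Let $R$ be finite with $0<R\le\rch(\Su)$, and let $p\in\Su$.
\begin{enumerate}
\item[(a)] The map $\pi$ is continuous on $\{h<R\}$. On $\{0<h<R\}$ the function $h$ is $C^1$, with gradient $(x-\pi(x))/h(x)$.
\item[(b)] For $|v|<R$, we have $\pi(p+v)=p$ if and only if $v\in\Nor(p,\Su)$.
\item[(c)] The cone $\Tan(p,\Su)$ is the dual of $\Nor(p,\Su)$. If $u\in\Tan(p,\Su)$, then $h(p+tu)=o(t)$ as $t\downarrow0$.
\item[(d)] For all $q\in\Su$ we have $\dist(q-p,\Tan(p,\Su))\le|q-p|^2/(2R)$.
\end{enumerate}
\end{lemma}

In Sections~\ref{sec:linear}--\ref{sec:main}, $R$ is a finite number with $0<R\le\rch(\M)$.

\subsection{Angles between subspaces}

Let $A,B\subset\R^d$ be linear subspaces, possibly of different dimensions, with orthogonal projections $P_A,P_B$. We define $\angle(A,B)\in[0,\pi/2]$ by
\[
\sin\angle(A,B)=\|P_A-P_B\|.
\]
This operator norm is the largest distance from a unit vector of either space to the other space \cite[Section 34]{AG}. The angle is a metric: for nonzero subspaces it is the spherical Hausdorff distance between their unit spheres. It does not change when both spaces are replaced by their orthogonal complements. If $\angle(A,B)<\pi/2$, then each space projects injectively into the other, so $P_A\colon B\to A$ is an isomorphism.

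\section{The tangent cones of embedded manifolds are linear}\label{sec:linear}

This section contains the topological part of the proof.

\begin{lemma}\label{lem:linear}
For every $p\in\M$, the cones $N_p$ and $T_p$ are linear spaces, and $T_p=N_p^\perp$.
\end{lemma}

\begin{proof}
Let $\psi$ be a homeomorphism from $\R^n$ onto an open neighbourhood of $p$ in $\M$, with $\psi(0)=p$, and let $K$ be the closed unit ball of $\R^n$. By compactness there is an $\epsilon\in(0,R)$ such that, for all $y\in K$, every point of $\M$ within distance $\epsilon$ of $\psi(y)$ lies in $\psi(y+K)$.

Take $v\in N_p$ with $2|v|\le\epsilon$. The continuous map
\[
f\colon\M\to\M,\qquad f(q)=\pi(q-v),
\]
moves points by at most $2|v|$. Hence $y\mapsto y-\psi^{-1}(f(\psi(y)))$ maps $K$ to itself. By Brouwer's theorem it has a fixed point $y$, and $q=\psi(y)$ satisfies $f(q)=p$.

By Lemma~\ref{lem:federer}(b), $q-v-p\in N_p$. Adding $v$ gives $q-p\in N_p$. Since $|q-p|\le\epsilon<R$, the same statement gives $\pi(q)=p$, that is, $q=p$. Therefore $-v\in N_p$. So the convex cone $N_p$ is a linear space, and by Lemma~\ref{lem:federer}(c), $T_p$ is its orthogonal complement.
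\end{proof}

\section{From linear tangent cones to angle bounds}\label{sec:angles}

In this section we bound the angle between tangent spaces, without yet knowing their dimensions. For $0<r<\infty$, we say that a subset $V\subset\M$ satisfies $(E_r)$ if
\begin{equation}
|Q_a(b-a)|\le\frac{|b-a|^2}{2r}\qquad\text{for all }a,b\in V. \tag{$E_r$}
\end{equation}
Expanding the square shows that this is equivalent to $|b-(a+rw)|\ge r$ for all $a,b\in V$ and all unit vectors $w\in N_a$. By Lemma~\ref{lem:federer}(d), $\M$ satisfies $(E_R)$.

\begin{lemma}\label{lem:converse}
Let $p\in\M$, let $u\in T_p$ be a unit vector, and let $0<\ell<R$. If $\M\cap B(p,2\ell)$ satisfies $(E_r)$, then $h(p+\ell u)\le\ell^2/(2r)$.
\end{lemma}

\begin{proof}
Write $h=h(t)$ for $h(p+tu)$, and consider
\[
F(t)=\frac{(r+h)^2-r^2-t^2}{t},\qquad 0<t\le\ell.
\]
This function is continuous, and $F(t)\to0$ as $t\downarrow0$ by Lemma~\ref{lem:federer}(c).

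Suppose that $F(t)>0$. Then $0<h\le t<R$. Write $p+tu=z+hw$, where $z=\pi(p+tu)\in B(p,2\ell)$ and $w\in N_z$ is a unit vector. By Lemma~\ref{lem:federer}(a), $h'=\langle w,u\rangle$. We apply $(E_r)$ at $z$ to the \emph{opposite} normal $-w$:
\[
r^2\le|p-(z-rw)|^2=|(r+h)w-tu|^2=(r+h)^2-2t(r+h)h'+t^2.
\]
The right-hand side equals $r^2-t^2F'(t)$, so $F'(t)\le0$.

Thus $F$ starts at $0$ and is non-increasing wherever it is positive. Hence $F\le0$, which gives $2rh\le t^2$.
\end{proof}

\begin{lemma}\label{lem:thales}
If a neighbourhood of $p$ in $\M$ satisfies $(E_r)$, then, as $q\to p$ in $\M$,
\[
\angle(T_p,T_q)\le\frac{|p-q|}{r}+O(|p-q|^2).
\]
\end{lemma}

\begin{proof}
Let $\delta=|p-q|<\min(r,R)$ be so small that $\M\cap B(p,3\delta)$ satisfies $(E_r)$. The implied constants below depend only on $r$. For a unit vector $u\in T_p$, put
\[
y_\pm=\frac{p+q\pm\delta u}{2},\qquad x_\pm=p+P_p(y_\pm-p),\qquad z_\pm=\pi(x_\pm).
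\]
The points $y_\pm$ lie on the sphere with diameter $[p,q]$, so by Thales' theorem
\[
|y_\pm-p|^2+|y_\pm-q|^2=\delta^2.
\]
In particular $|x_\pm-p|\le\delta$ and $z_\pm\in B(p,2\delta)$. We have $y_\pm-x_\pm=\frac12Q_p(q-p)=O(\delta^2)$ by $(E_r)$, and $x_\pm-z_\pm=O(\delta^2)$ by Lemma~\ref{lem:converse}. Using Lemma~\ref{lem:converse} at $p$ and $(E_r)$ at $q$, we get
\[
|Q_q(x_\pm-q)|\le|x_\pm-z_\pm|+|Q_q(z_\pm-q)|
\le\frac{|x_\pm-p|^2+|z_\pm-q|^2}{2r}=\frac{\delta^2}{2r}+O(\delta^3).
\]
Since $x_+-x_-=\delta u$, it follows that $|Q_qu|\le\delta/r+O(\delta^2)$. The same argument applies with $p$ and $q$ exchanged. So $\sin\angle(T_p,T_q)\le\delta/r+O(\delta^2)$, which proves the lemma.
\end{proof}

We now integrate this estimate.

\begin{lemma}\label{lem:chord}
If $p,q\in\M$ and $|p-q|<2R$, then
\[
\angle(T_p,T_q)\le2\arcsin\frac{|p-q|}{2R}.
\]
In particular, $q\mapsto T_q$ and $q\mapsto P_q$ are Lipschitz for the Euclidean distance on $\M$.
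\end{lemma}

\begin{proof}
Take $p=0$, fix $\lambda>1$, and put $\theta(a)=\angle(T_p,T_a)$ and $g(a)=2\arcsin(|a|/2R)$. By Lemma~\ref{lem:thales}, $\theta$ is continuous. So $\theta-\lambda g$ attains its maximum over $\M\cap B(0,|q|)$ at some point $a$.

Suppose that $a\ne0$. By $(E_R)$ we have $|P_aa|\ge|a|\sqrt{1-|a|^2/4R^2}>0$. The derivative of $g$ at $a$ in the tangent direction $u=-P_aa/|P_aa|$ is therefore
\[
-\frac{|P_aa|}{R\,|a|\sqrt{1-|a|^2/4R^2}}\le-\frac1R.
\]
Choose $a_i\to a$ in $\M$ with $(a_i-a)/|a_i-a|\to u$. In passing from $a$ to $a_i$, the function $g$ decreases by at least $(1/R-o(1))|a_i-a|$. By Lemma~\ref{lem:thales}, $\theta$ decreases by at most $(1/R+o(1))|a_i-a|$. For large $i$ we thus have $|a_i|<|a|$ and a larger value of $\theta-\lambda g$ at $a_i$, a contradiction.

Hence $a=0$, so that $\theta(q)\le\lambda g(q)$. Now let $\lambda\downarrow1$.
\end{proof}

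\section{From angle bounds to \texorpdfstring{$C^{1,1}$}{C1,1} graphs and the local reach}\label{sec:main}

In this section we deduce the two parts of the main result.

\ThmGraph*

\begin{proof}
Take $p=0$ and $R=\rch(\M)$. (If the reach is infinite, run the argument for every finite $R$ and take the union of the graphs.) Write $P=P_p$ and $D=T_p\cap B^\circ(0,R)$. The set $W$ is open in $\M$.

\emph{The map $P\colon W\to D$ is a local homeomorphism.}
For $a\in W$, Lemma~\ref{lem:chord} gives $\angle(T_p,T_a)<\pi/2$. So $P\colon T_a\to T_p$ has an inverse $L_a=P_a(PP_a|_{T_p})^{-1}$, which is locally Lipschitz in $a$. Since $I-L_aP$ vanishes on $T_a$, condition $(E_R)$ gives
\begin{equation}\label{eq:taylor}
b-a-L_a(Pb-Pa)=(I-L_aP)\,Q_a(b-a)=O(|b-a|^2),
\end{equation}
locally uniformly for $a,b\in W$. Fix $q\in W$. By \eqref{eq:taylor} there is a $C>0$ such that, for all small $\epsilon$,
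\begin{equation}\label{eq:bilip}
|b-a|\le C\,|Pb-Pa|\qquad\text{for }a,b\in K=\M\cap B(q,\epsilon)\subset W.
\end{equation}
Given $x\in T_p$ with $|x-Pq|<\epsilon/(2C)$, let $a$ minimize $|Pa-x|^2$ on $K$. Then $|a-q|\le2C|x-Pq|<\epsilon$, so $a$ is a local minimizer on $\M$. Hence $Pa-x$ is orthogonal to $P(T_a)=T_p$, which means that $Pa=x$. Thus $P|_W$ is open, and by \eqref{eq:bilip} it is locally injective.

\emph{There is exactly one sheet.}
For $q\in\M$ with $|q|\le\sqrt2R$, condition $(E_R)$ gives
\[
|Pq|^2\ge|q|^2-\frac{|q|^4}{4R^2}\ge\frac{|q|^2}{2}.
\]
So $W$ is unchanged if we allow $|q|=\sqrt2R$ in its definition, and therefore $P\colon W\to D$ is proper. The same inequality shows that $0$ is the only point of $W$ above $0$. A proper local homeomorphism to the connected set $D$ has the same number of preimages over every point. Hence $P\colon W\to D$ is a homeomorphism, and $\dim T_p=n$ by invariance of dimension.

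The inverse $\Phi\colon D\to W$ is locally Lipschitz by \eqref{eq:bilip}. By \eqref{eq:taylor} it is then differentiable with derivative $\Phi'(x)=L_{\Phi(x)}$, which is locally Lipschitz. We take $\phi=Q_p\Phi$.
\end{proof}

It remains to relate $(E_r)$ to the local reach.

\begin{lemma}\label{lem:localreach}
For $p\in\M$, the limit $\rloc(p,\M)$ exists and equals the supremum of the numbers $r$ such that some neighbourhood of $p$ in $\M$ satisfies $(E_r)$.
\end{lemma}

\begin{proof}
Write $\Su=\M\cap B(p,\rho)$. If $\rch(\Su)\ge r$, then Lemma~\ref{lem:federer}(d), applied to $\Su$, shows that $\M\cap B^\circ(p,\rho)$ satisfies $(E_r)$. It therefore suffices to prove that $\rch(\Su)\ge r$ whenever $\rho\le\min(r,R)$ and $\Su$ satisfies $(E_r)$.

Let $y$ have two distinct nearest points $a,b$ in $\Su$. By Theorem~\ref{thm:graph}, $\M$ is a $C^1$ submanifold. If $|a-p|=\rho$, then $P_a(a-p)\ne0$ by $(E_R)$. So the Lagrange multiplier rule applies at $a$ and gives
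\[
y-a=v+\lambda(a-p),\qquad v\in N_a,\quad\lambda\ge0,
\]
with $\lambda=0$ unless $|a-p|=\rho$. If $|a-p|=\rho$, then $|b-p|\le|a-p|$, that is, $2\langle a-p,b-a\rangle\le-|b-a|^2$. In either case, $|y-a|=|y-b|$ and $(E_r)$ yield
\[
|b-a|^2=2\langle y-a,b-a\rangle\le\Bigl(\frac{|v|}{r}-\lambda\Bigr)|b-a|^2.
\]
Hence $|v|\ge(1+\lambda)r$, and $|y-a|\ge|v|-\lambda\rho\ge r$.
\end{proof}

\ThmVariation*

\begin{proof}
Both maps are Lipschitz by Lemma~\ref{lem:chord}, because $\angle(N_p,N_q)=\angle(T_p,T_q)$. Let $\kappa<\infty$ be the supremum in the statement, taken to be $0$ if $\M$ is a point.

Let $0<r<\rloc(\M)$, and let $\gamma$ be a path in $\M$ that starts at $p$ and is parametrized by arc length. By Lemmas~\ref{lem:localreach} and~\ref{lem:thales}, the continuous function $s\mapsto\angle(T_p,T_{\gamma(s)})$ has upper right derivative at most $1/r$ everywhere. It is therefore at most $s/r$. This proves $\kappa\le1/\rloc(\M)$.

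Conversely, let $r>0$ satisfy $\kappa r<1$, and choose $\eta>1$ with $\kappa r\eta^2\le1$. Fix $p\in\M$, take $p=0$, and let $\Phi$ be as in the proof of Theorem~\ref{thm:graph}. Since $\Phi'(0)$ is the inclusion of $T_p$, there is a $\rho\in(0,R)$ with $\|\Phi'\|\le\eta$ on $T_p\cap B(0,\rho)$. For distinct $a,b\in\M\cap B(0,\rho)$, the image under $\Phi$ of the segment $[P_pa,P_pb]$ is a $C^1$ path $\gamma$ from $a$ to $b$ of length $\ell\le\eta|b-a|$. Parametrizing it by arc length, we find
\[
|Q_a(b-a)|\le\int_0^\ell|Q_a\gamma'(s)|\,ds
\le\int_0^\ell\angle(T_a,T_{\gamma(s)})\,ds
\le\frac{\kappa\ell^2}{2}\le\frac{|b-a|^2}{2r}.
\]
By Lemma~\ref{lem:localreach}, $\rloc(p,\M)\ge r$. As this holds for every $p$ and every such $r$, we have $1/\rloc(\M)\le\kappa$.
\end{proof}

\begin{remark}\label{rem:boundary}
Suppose that $\M$ has a boundary. Lemma~\ref{lem:linear} needs only a Euclidean neighbourhood of $p$. Section~\ref{sec:angles} and the local part of the proof of Theorem~\ref{thm:graph} then apply in small balls that miss $\partial\M$. So $\M\setminus\partial\M$ is a $C^{1,1}$ submanifold whose tangent cones are $n$-dimensional linear spaces. The bound $\angle(T_p,T_q)\le\ell/\rloc(\M)$ holds, with the same proof, whenever $p$ and $q$ are joined by a path of length $\ell$ in $\M\setminus\partial\M$.
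\end{remark}

\begin{remark}
In the other direction, a compact $C^{1,1}$ submanifold satisfies $(E_r)$ for some $r>0$. This follows from Taylor's formula for nearby points and from $|Q_a(b-a)|\le|b-a|$ for the others. Its reach is then at least $r$, because the converse of Lemma~\ref{lem:federer}(d) also holds \cite[Theorem 4.18]{Federer}.
\end{remark}

\section{Global and local reach}\label{sec:global}

This section is independent of Sections~\ref{sec:linear}--\ref{sec:main}. We use one more known fact: if $p\in\Su$ and $\rho<\rch(\Su)$, then $\rch(\Su\cap B(p,\rho))\ge\rch(\Su)$ \cite[Lemma 5]{AL}. It gives $\rloc(\Su)\ge\rch(\Su)$. Applied to the sets $\Su\cap B(p,\rho)$ themselves, it also shows that the limit in Definition~\ref{def:reach} is monotone when $\rch(\Su)>0$.

\ThmGlobal*

\begin{proof}
Put $R=\rch(\Su)$. We have just seen that $R\le\rloc(\Su)$. Also $R\le\rglob(\Su)$, because the midpoint of a bottleneck lies in $\ax(\Su)$. For the reverse inequality we may assume that $R<\infty$.

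Choose $c_i\in\ax(\Su)$ with $h(c_i)\to R$, and distinct nearest points $a_i,b_i$ of $c_i$. By compactness we may assume that $(a_i,b_i,c_i)\to(a,b,c)$. Then $a$ and $b$ are nearest points of $c$, at distance $R$. There are three cases.

If $a=b$, then for each $\rho>0$ the points $c_i$ eventually lie in $\ax(\Su\cap B(a,\rho))$. Hence $\rloc(a,\Su)\le R$.

If $|a-b|=2R>0$, then $a,b$ is a bottleneck and $\rglob(\Su)\le R$.

If $0<|a-b|<2R$, let $m=(a+b)/2$. Then $0<h(m)<R$. Put $z=\pi(m)$ and $c'=z+R(m-z)/h(m)$. By Lemma~\ref{lem:federer}(b), the ball $B^\circ(c',R)$ misses $\Su$, so
\[
(R-h(m))^2=|m-c'|^2=\frac{|a-c'|^2+|b-c'|^2}{2}-\frac{|a-b|^2}{4}
\ge R^2-\frac{|a-b|^2}{4}=|m-c|^2.
\]
It follows that $R\le|z-c|\le h(m)+|m-c|\le R$. Equality holds throughout, so $z$ is the midpoint of the shorter circular arc from $a$ to $b$ with centre $c$, and $z$ is again a nearest point of $c$. Replacing $b$ by $z$ and repeating, we obtain nearest points of $c$ that differ from $a$ and converge to $a$. Thus $c\in\ax(\Su\cap B(a,\rho))$ for every $\rho>0$, and $\rloc(a,\Su)\le R$.
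\end{proof}

\end{document}
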